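\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\one}{\mathbf 1}
\newcommand{\F}{\mathscr F}
\newcommand{\Sp}{\mathscr S}
\DeclareMathOperator{\BMO}{BMO}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\begin{document}
\title[L\'epingle's inequality for splines]{L\'epingle's Inequality for Splines on Arbitrary Interval Filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_n$ be the orthogonal projections onto the spaces $\Sp_k(\F_n)$ of splines of order $k$ over an interval filtration $(\F_n)$. We prove
\[
\Big\|\big(\sum_n (P_{n-1}f_n)^2\big)^{1/2}\Big\|_1\le C_k\Big\|\big(\sum_n f_n^2\big)^{1/2}\Big\|_1,\qquad f_n\in\Sp_k(\F_n),
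\]
and the same estimate in $L_p(\ell_r)$ for $1\le p\le r\le\infty$. This removes the regularity hypothesis from a theorem of M.~Passenbrunner. If the projections have order $k'$, the hypothesis can be removed exactly when $k'\in\{1,k\}$. For all $k,k'$ we find the order of the best constant as a function of $p$, $r$ and the regularity parameter. We also prove $H_1$-$\BMO$ duality for splines over every interval filtration.
\end{abstract}
\maketitle

\section{Introduction}
Many theorems about martingales remain true when conditional expectations are replaced by orthogonal projections onto spline spaces. This article determines how far that is the case for L\'epingle's inequality. We first fix the terminology. An \emph{interval $\sigma$-algebra} $\F$ is one generated by a partition of $[0,1]$ into finitely many non-degenerate intervals, its atoms. An \emph{interval filtration} is an increasing sequence $(\F_n)_{n\ge0}$ of such $\sigma$-algebras. For a positive integer $k$, the spline space $\Sp_k(\F)$ consists of the $C^{k-2}$ functions that are polynomials of degree less than $k$ on every atom. We write $P_n^{(k)}$ for the orthogonal projection onto $\Sp_k(\F_n)$ with respect to Lebesgue measure $|\cdot|$. For $k=1$ no continuity is required, and $P_n^{(1)}=\mathbb E[\,\cdot\,|\F_n]$.

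The following results are known for every $k$ and every interval filtration, with constants independent of the filtration:
\begin{enumerate}[(i)]
\item the boundedness of $P_n^{(k)}$ on $L_1$ and $L_\infty$ \cite{Shadrin},
\item Doob's maximal inequalities \cite{PS},
\item the martingale convergence theorem \cite{MP},
\item Burkholder's square function inequality in $L_p$, $1<p<\infty$ \cite{P14}.
\end{enumerate}

Our subject is the inequality
\begin{equation}\label{eq:main}
\big\|(P_{n-1}^{(k')}f_n)_{n\ge1}\big\|_{L_p(\ell_r)}\le \Lambda\,\big\|(f_n)_{n\ge1}\big\|_{L_p(\ell_r)},\qquad f_n\in\Sp_k(\F_n).
\end{equation}
Given the orders $k,k'$ and the filtration, let $\Lambda_{p,r}\in[1,\infty]$ be its best constant. In the martingale case $k=k'=1$, E.~M.~Stein \cite{Stein} proved $\Lambda_{p,2}<\infty$ for $1<p<\infty$, and D.~L\'epingle \cite{Lep} proved $\Lambda_{1,2}\le2$. F.~Delbaen and W.~Schachermayer \cite{DS} obtained $\Lambda_{p,r}\le2$ for all $1\le p\le r\le\infty$.

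For splines, M.~Passenbrunner \cite{P20} proved Stein's inequality for arbitrary interval filtrations. His version of L\'epingle's inequality, unlike (i)--(iv), has a hypothesis. Let $\gamma_k(\F)$ be the least $\gamma\ge1$ such that the supports of any two consecutive B-splines in $\Sp_k(\F)$ have lengths differing by at most a factor $\gamma$. Then \cite[Theorem~4.1]{P20} bounds $\Lambda_{1,2}$ in terms of $k$, $k'$ and $\sup_n\gamma_k(\F_n)$, which is assumed to be finite.

We show in Theorem~\ref{thm:lep} that \emph{this hypothesis can be dropped if and only if $k'=k$ or $k'=1$}. More precisely, for $2\le\gamma\le\infty$ let $\Lambda_{p,r}(\gamma)$ be the supremum of $\Lambda_{p,r}$ over all interval filtrations with $\sup_n\gamma_k(\F_n)\le\gamma$. Thus $\gamma=\infty$ means no restriction. Theorem~\ref{thm:sharp} states that, for all $1\le p,r\le\infty$ and up to factors depending only on $k$ and $k'$,
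\begin{equation}\label{eq:sharp}
\Lambda_{p,r}(\gamma)\simeq
\begin{cases}
1, & p\le r,\ k'\in\{1,k\},\\
\min(\log_2\gamma,\,p')^{1/p-1/r}, & p\le r,\ k'\notin\{1,k\},\\
p^{1/r-1/p}, & p>r.
\end{cases}
\end{equation}
Here $p'=p/(p-1)$ and $\infty^0=1$. In particular, in the cases where the constant in \cite[Theorem~4.1]{P20} has to depend on $\gamma$, its exact order is $\sqrt{\log\gamma}$. For an individual filtration, Theorem~\ref{thm:test} gives a necessary and sufficient condition for \eqref{eq:main} to hold in the whole range $p\le r$.

The proof in \cite{P20} adapts a duality argument of C.~Herz \cite{Herz} and replaces the projections by positive majorants. Such majorants do not distinguish $k'=k$ from other orders, so we argue differently. A level set decomposition, of the kind used in \cite{CMS,FJ}, reduces \eqref{eq:main} to an estimate for the mass that the projections move out of an interval. For $k'=k$ we compare each B-spline of $\F_n$ with one of $\F_{n-1}$, which the projection leaves fixed. The error is controlled by the displacement of the knots, and these displacements telescope in $n$. As a consequence we also obtain C.~Fefferman's $H_1$-$\BMO$ duality \cite{Fef,Garsia} for splines over arbitrary interval filtrations (Theorem~\ref{thm:dual}). The regular case is \cite[Theorem~4.2]{P20}.

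\section{Preliminaries}
The constants implied by $\lesssim$, $\gtrsim$ and $\simeq$ depend only on the spline orders. They never depend on $p$, $r$, $\gamma$ or the filtration. Relations between functions hold almost everywhere, and atoms are identified with their closures. The letter $V$ stands for a non-degenerate closed subinterval of $[0,1]$, and $V^c=[0,1]\setminus V$.

\subsection{Properties of polynomials}
For a polynomial $\pi$ of degree less than $k$, an interval $J$ and a set $A\subset J$ of positive measure, Remez' inequality reads
\[
\|\pi\|_{L_\infty(J)}\le(4|J|/|A|)^{k-1}\|\pi\|_{L_\infty(A)}.
\]
So the subset of $J$ where $|\pi|<16^{1-k}\|\pi\|_{L_\infty(J)}$ has measure at most $|J|/4$. Hence
\begin{equation}\label{eq:remez}
\|\pi\|_{L_\infty(J)}\lesssim\frac1{|J|}\int_G|\pi|\qquad\text{if } G\subset J,\ |G|\ge|J|/2.
\end{equation}

\subsection{Properties of spline functions}
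Our reference for the basic facts is \cite[Chapter~5]{DL}. The \emph{knots} of $\F$ are the endpoints of its atoms. We list them as
\[
0=t_1=\dots=t_k<t_{k+1}<\dots<t_{\mu+1}=\dots=t_{\mu+k}=1.
\]
The B-splines $N_1,\dots,N_\mu$ form a basis of $\Sp_k(\F)$. They are non-negative and sum to $1$. The support of $N_i$ is $E_i=[t_i,t_{i+k}]$, and $\int N_i=|E_i|/k$. On $E_1$ we have $N_1(x)=(1-x/t_{k+1})^{k-1}$.

Let $g=\sum_i a_iN_i$, and let $J_i$ be a longest atom in $E_i$, so that $|E_i|\le k|J_i|$. The local stability of B-splines states that $|a_i|\lesssim\|g\|_{L_\infty(J_i)}$ (see \cite[Chapter~5, Lemma~4.1]{DL} and \cite[Theorem~2.3]{P20}). Together with \eqref{eq:remez} and H\"older's inequality, it gives for $1\le r<\infty$
\begin{equation}\label{eq:stab}
|a_i|\,|E_i|^{1/r}\lesssim\|g\|_{L_r(G)}\qquad\text{if } G\subset J_i,\ |G|\ge|J_i|/2.
\end{equation}

We use the following description of B-splines, which goes back to \cite{CS}. Let $(\xi_1,\dots,\xi_k)$ be uniformly distributed on the simplex $\{\xi_j\ge0,\ \sum\xi_j=1\}$, and put
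\[
H(x|s_1,\dots,s_k)=\mathbb P(\xi_1s_1+\dots+\xi_ks_k\le x).
\]
By the Hermite--Genocchi formula for divided differences, the B-spline with knots $s_0\le\dots\le s_k$ is
\[
N(\cdot|s_0,\dots,s_k)=H(\cdot|s_0,\dots,s_{k-1})-H(\cdot|s_1,\dots,s_k).
\]
If all knots coincide, this is the zero function. The distribution functions of two random variables $X,Y$ have $L_1$-distance at most $\mathbb E|X-Y|$. Therefore
\begin{equation}\label{eq:pert}
\|N(\cdot|s_0,\dots,s_k)-N(\cdot|\tilde s_0,\dots,\tilde s_k)\|_1\le2\sum_{j=0}^k|s_j-\tilde s_j|.
\end{equation}
Perturbation bounds of this type are studied in \cite{LM}. Moreover, $\sum_{j\ge i}N_j=H(\cdot|t_i,\dots,t_{i+k-1})$ on $[0,1]$, and $\mathbb P(\xi_k\le u)=1-(1-u)^{k-1}$ for $0\le u<1$. Consequently
\begin{equation}\label{eq:near0}
\sum_{j\ge i}N_j(x)\le\frac{(k-1)x}{t_{i+k-1}},\qquad 0\le x<t_{i+k-1}.
\end{equation}

The orthogonal projection $P$ onto $\Sp_k(\F)$ has the kernel
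\[
K(x,y)=\sum_{i,j}b_{ij}N_i(y)N_j(x),
\]
where $(b_{ij})$ is the inverse of the Gram matrix $(\langle N_i,N_j\rangle)$. As that matrix is positive definite,
\begin{equation}\label{eq:diag}
b_{ii}\ge\|N_i\|_2^{-2}\ge|E_i|^{-1}.
\end{equation}
Let $E_{ij}$ be the convex hull of $E_i\cup E_j$. For points $x,y$ that are not knots, let $d(x,y)$ be the number of knots between them, and let $I(x,y)$ be the convex hull of the atoms containing them. The one deep result that we use is the following estimate from \cite[Theorem~1.2 and Lemma~2.1]{PS}, which rests on \cite{Shadrin}. There is $q\in(0,1)$, depending only on $k$, such that
\begin{equation}\label{eq:kernel}
|b_{ij}|\lesssim\frac{q^{|i-j|}}{|E_{ij}|},\qquad |K(x,y)|\lesssim\frac{q^{d(x,y)}}{|I(x,y)|}.
\end{equation}
Summing over atoms gives
\begin{equation}\label{eq:bounded}
\int_0^1|K(x,y)|\dif y\lesssim1,\qquad \|Pg\|_p\lesssim\|g\|_p,\qquad |Pg|\lesssim\mathscr Mg,
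\end{equation}
where $1\le p\le\infty$ and $\mathscr M$ is the Hardy--Littlewood maximal operator. In the same way, if $0<a\le c$, the function $g$ vanishes on $[0,c]$, and $[a,c)$ contains $d$ knots, then
\begin{equation}\label{eq:tail}
\|Pg\|_{L_1[0,a]}\lesssim q^d\|g\|_1.
\end{equation}

\subsection{$L_p(\ell_r)$-spaces}
We write $\|(f_n)\|_{L_p(\ell_r)}=\|(\sum_n|f_n|^r)^{1/r}\|_p$, with $\sup_n|f_n|$ inside the norm if $r=\infty$. By monotone convergence, it suffices to prove \eqref{eq:main} for sequences with finitely many non-zero terms. For duality and Riesz--Thorin interpolation in these spaces, see \cite{BP}.

\section{Main Results}
Fix orders $k,k'$ and an interval filtration. We abbreviate $P_n=P_n^{(k)}$ and $P_n'=P_n^{(k')}$, and we choose $q$ so that \eqref{eq:kernel} holds for both orders. The symbols $N_{n,i}$, $E_{n,i}$, $J_{n,i}$ refer to the space $\Sp_k(\F_n)$.

Section~\ref{ss:dec} splits a sequence of splines into pieces that live on intervals. Section~\ref{ss:test} uses this to bound $\Lambda_{p,r}$ by a testing constant $\Theta$. We estimate $\Theta$ for $k'\in\{1,k\}$ in Section~\ref{ss:equal} and for general orders in Section~\ref{ss:reg}. Section~\ref{ss:low} contains the computation behind the counterexamples.

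\subsection{A decomposition of spline sequences}\label{ss:dec}

\begin{prop}\label{prop:dec}
Let $1\le r<\infty$, let $f_n=\sum_ia_{n,i}N_{n,i}$ for $0\le n\le\nu$, and put $F=(\sum_n|f_n|^r)^{1/r}$. Then there are a finite partition $(\Gamma_\alpha)$ of $\{(n,i):a_{n,i}\ne0\}$, intervals $V_\alpha$ and numbers $\lambda_\alpha>0$ such that
\begin{enumerate}
\item $E_{n,i}\subset V_\alpha$ for $(n,i)\in\Gamma_\alpha$,
\item $\sum_{(n,i)\in\Gamma_\alpha}|a_{n,i}|^r|E_{n,i}|\le\lambda_\alpha^r|V_\alpha|$,
\item $\big(\sum_\alpha\lambda_\alpha^p|V_\alpha|\big)^{1/p}\lesssim\|F\|_p$ for $1\le p<\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
If $a_{n,i}\ne0$, then $f_n$ is a non-zero polynomial on $J_{n,i}$ by \eqref{eq:stab}, so $F>0$ almost everywhere on $J_{n,i}$. Since $F$ is bounded, there is a largest integer $m=m(n,i)$ with
\[
|J_{n,i}\cap\{F>2^m\}|>|J_{n,i}|/2.
\]
Let $\Omega_m$ be the union of the intervals $E_{n,i}$ with $m(n,i)=m$. In each of them, $\{F>2^m\}$ has density at least $1/(2k)$. A minimal subfamily covering $\Omega_m$ covers no point more than twice, and so
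\begin{equation}\label{eq:omega}
|\Omega_m|\le4k\,|\{F>2^m\}|.
\end{equation}
Let $\alpha=(m,V)$ range over the pairs in which $V$ is a connected component of $\Omega_m$. Put $V_\alpha=V$ and
\[
\Gamma_\alpha=\{(n,i):m(n,i)=m,\ E_{n,i}\subset V\}.
\]
This is a partition with property (1).

For $(n,i)\in\Gamma_\alpha$, the set $G_{n,i}=J_{n,i}\cap\{F\le2^{m+1}\}$ has measure at least $|J_{n,i}|/2$, by the maximality of $m$. An atom of $\F_n$ equals $J_{n,i}$ for at most $k$ indices $i$. With the constant $C$ from \eqref{eq:stab}, we get
\begin{align*}
\sum_{(n,i)\in\Gamma_\alpha}|a_{n,i}|^r|E_{n,i}|
&\le C^r\sum_{(n,i)\in\Gamma_\alpha}\int_{G_{n,i}}|f_n|^r\\
&\le kC^r\int_{V\cap\{F\le2^{m+1}\}}F^r\le(kC2^{m+1})^r|V|.
\end{align*}
So (2) holds with $\lambda_\alpha=kC2^{m+1}$. Property (3) follows from \eqref{eq:omega} and $\sum_m2^{mp}\one_{\{F>2^m\}}\le2F^p$.
\end{proof}

\subsection{A testing condition}\label{ss:test}
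Define
\[
W_V=\sup_{n\ge1}\sum_{i:E_{n,i}\subset V}|P_{n-1}'N_{n,i}|,\qquad \Theta=\sup_V\frac{\|W_V\|_1}{|V|}.
\]
Since the B-splines are a partition of unity, \eqref{eq:bounded} yields
\begin{equation}\label{eq:w}
\sum_i|P_{n-1}'N_{n,i}|\lesssim1,\qquad \|P_{n-1}'N_{n,i}\|_1\lesssim\|N_{n,i}\|_1\le|E_{n,i}|.
\end{equation}
In particular $W_V\lesssim1$, so only the values of $W_V$ outside $V$ matter.

\begin{thm}\label{thm:test}
For all $k,k'$ and every interval filtration,
\[
\Lambda_{p,r}\lesssim\Theta^{1/p-1/r}\quad(1\le p\le r\le\infty),\qquad\text{and}\qquad\Lambda_{1,\infty}\simeq\Theta.
\]
Hence $\Lambda_{p,r}<\infty$ for all $1\le p\le r\le\infty$ if and only if $\Theta<\infty$.
\end{thm}

\begin{proof}
\textsc{Upper bound.} The case $p=r$ follows from \eqref{eq:bounded}. For finite sequences, the case $r=\infty$ follows by letting $r\to\infty$. So let $p<r<\infty$ and $\Theta<\infty$. Apply Proposition~\ref{prop:dec} to a finite sequence $(f_n)$ with $f_0=0$. For $(n,i)\in\Gamma_\alpha$, write $\lambda_{n,i}=\lambda_\alpha$ and $w_{n,i}=|P_{n-1}'N_{n,i}|$. Summing only over such pairs, set
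\[
A_n=\sum_i|a_{n,i}|^r\lambda_{n,i}^{p-r}w_{n,i},\qquad B=\sum_\alpha\lambda_\alpha^pW_{V_\alpha},\qquad \Sigma=\sum_\alpha\lambda_\alpha^p|V_\alpha|.
\]
We have $\frac1r+(\frac1p-\frac1r)+\frac1{p'}=1$. H\"older's inequality, property (1) and \eqref{eq:w} give
\begin{align*}
|P_{n-1}'f_n|\le\sum_i|a_{n,i}|w_{n,i}
&\le A_n^{1/r}\Big(\sum_i\lambda_{n,i}^pw_{n,i}\Big)^{1/p-1/r}\Big(\sum_iw_{n,i}\Big)^{1/p'}\\
&\lesssim A_n^{1/r}B^{1/p-1/r}.
\end{align*}
By \eqref{eq:w} and property (2), $\|\sum_nA_n\|_1\lesssim\Sigma$. Also $\|B\|_1\le\Theta\Sigma$. Using H\"older's inequality once more, we obtain
\[
\|(P_{n-1}'f_n)\|_{L_p(\ell_r)}\lesssim\Big\|\sum_nA_n\Big\|_1^{1/r}\|B\|_1^{1/p-1/r}\lesssim\Theta^{1/p-1/r}\,\Sigma^{1/p}.
\]
Property (3) completes the estimate.

\textsc{Lower bound.} Fix $V=[a,b]$ and $n\ge1$. Consider the linear map
\[
f\mapsto\one_{V^c}P_{n-1}'f
\]
on the span of the $N_{n,i}$ with $E_{n,i}\subset V$. We claim that its rank is at most $2k'$. At most $2k'$ B-splines of $\Sp_{k'}(\F_{n-1})$ have $a$ or $b$ in the interior of their support. Suppose that their coefficients in $g=P_{n-1}'f$ vanish. All other B-splines are supported in $[0,a]$, $V$ or $[b,1]$, so $\one_{V^c}g\in\Sp_{k'}(\F_{n-1})$. Hence
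\[
\|\one_{V^c}g\|_2^2=\langle g,\one_{V^c}g\rangle=\langle f,\one_{V^c}g\rangle=0,
\]
which proves the claim.

Let $Q_n$ be the set of splines $\sum_{i:E_{n,i}\subset V}a_iN_{n,i}$ with all $|a_i|\le1$. Its image under our map is the unit ball of a normed space of dimension at most $2k'$. Choose an Auerbach basis of that space, that is, a basis of unit vectors whose coordinate functionals have norm one. Lifting it to $Q_n$ and adding zeros, we get $f_n^1,\dots,f_n^{2k'}\in Q_n$ with
\[
\sum_{i:E_{n,i}\subset V}|P_{n-1}'N_{n,i}|=\max_{f\in Q_n}|P_{n-1}'f|\le\sum_{s=1}^{2k'}|P_{n-1}'f_n^s|\qquad\text{on }V^c.
\]
Take the supremum over $n$ and integrate. Since $|f_n^s|\le\one_V$, this gives $\|W_V\|_{L_1(V^c)}\le2k'\Lambda_{1,\infty}|V|$. As $W_V\lesssim1\le\Lambda_{1,\infty}$, we conclude that $\Theta\lesssim\Lambda_{1,\infty}$.
\end{proof}

\subsection{The orders $k'=k$ and $k'=1$}\label{ss:equal}
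The next estimate is the central step. It is related to the tail estimates in \cite{GK,P14,GKKP} for orthonormal spline functions whose characteristic intervals lie in $V$. Our proof does not use characteristic intervals, and any number of knots may be inserted in one step.

\begin{prop}\label{prop:key}
Let $k'\in\{1,k\}$. Then, for every interval filtration and every $V$,
\[
\sum_{n\ge1}\ \sum_{i:E_{n,i}\subset V}\|P_{n-1}'N_{n,i}\|_{L_1(V^c)}\lesssim|V|.
\]
In particular, $\Theta\lesssim1$.
\end{prop}

\begin{proof}
Let $V=[a,b]$. By symmetry it is enough to estimate the norms in $L_1[0,a]$, and we may assume $a>0$. Let $s_{n,0}\le s_{n,1}\le\cdots$ be the knots of $\F_n$ in $[a,1)$ in increasing order, followed by infinitely many copies of $1$. Since the filtration increases, $s_{n,j}\le s_{n-1,j}$. For fixed $j$, the intervals $R_{n,j}=[s_{n,j},s_{n-1,j}]$ therefore do not overlap, and
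\begin{equation}\label{eq:tel}
\sum_{n\ge1}|R_{n,j}\cap V|\le|V|,\qquad j\ge0.
\end{equation}
Put $B_{n,j}=N(\cdot|s_{n,j},\dots,s_{n,j+k})$. This is a B-spline of $\Sp_k(\F_n)$ if $s_{n,j}<1$, and zero otherwise. We have to sum $\|P_{n-1}'B_{n,j}\|_{L_1[0,a]}$ over the set
\[
\mathcal A=\{(n,j):n\ge1,\ s_{n,j}<1,\ s_{n,j+k}\le b\}.
\]

Suppose first that $k'=1$. The interval $[0,s_{n-1,0}]$ contains $[0,a]$ and is a union of atoms of $\F_{n-1}$. Hence
\[
\sum_{j:(n,j)\in\mathcal A}\|P_{n-1}'B_{n,j}\|_{L_1[0,a]}\le\int_0^{s_{n-1,0}}\sum_{j:(n,j)\in\mathcal A}B_{n,j}\le|R_{n,0}\cap V|,
\]
and \eqref{eq:tel} gives the assertion.

Now let $k'=k$. For $(n,j)\in\mathcal A$, let $d=d(n,j)$ be the number of knots of $\F_{n-1}$ in $[a,s_{n,j})$. Then $s_{n,j}\le s_{n-1,d}$. Every knot of $\F_{n-1}$ is a knot of $\F_n$, so induction on $l$ shows that
\begin{equation}\label{eq:shift}
s_{n,j+l}\le s_{n-1,d+l},\qquad l\ge0.
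\end{equation}
We split $\mathcal A$ into three parts.

\textsc{Part 1:} $j\ge d+k$. By \eqref{eq:shift}, the support of $B_{n,j}$ lies in $R_{n,d+k}\cap V$. For fixed $n$ and $d$, the sum of these B-splines is thus at most the indicator function of $R_{n,d+k}\cap V$. By \eqref{eq:tail} and \eqref{eq:tel}, this part contributes at most a constant times
\[
\sum_{d\ge0}q^d\sum_{n\ge1}|R_{n,d+k}\cap V|\lesssim|V|.
\]

\textsc{Part 2:} $j<d+k$ and $s_{n-1,j+k}>b$. Here $s_{n,j+k}\le b<s_{n-1,j+k}$, which for each $j$ holds for at most one $n$. We have $q^d\le q^{j-k}$ and $\|B_{n,j}\|_1\le|V|$. By \eqref{eq:tail}, the contribution is at most a constant times $\sum_{j\ge0}q^{j-k}|V|\lesssim|V|$.

\textsc{Part 3:} $j<d+k$ and $s_{n-1,j+k}\le b$. The function $B_{n-1,j}$ is fixed by $P_{n-1}$ and vanishes on $[0,s_{n,j}]\supset[0,a]$. Therefore
\[
P_{n-1}B_{n,j}=P_{n-1}(B_{n,j}-B_{n-1,j})\qquad\text{on }[0,a].
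\]
The difference on the right vanishes on $[0,s_{n,j}]$, so \eqref{eq:tail} and \eqref{eq:pert} give
\[
\|P_{n-1}B_{n,j}\|_{L_1[0,a]}\lesssim q^d\,\|B_{n,j}-B_{n-1,j}\|_1\lesssim q^{j-k}\sum_{l=j}^{j+k}|R_{n,l}|.
\]
All these intervals $R_{n,l}$ lie in $V$. We sum over $n$ by \eqref{eq:tel} and then over $j$, and again obtain a constant times $|V|$.

The bound for $\Theta$ follows by replacing the supremum in $W_V$ by a sum on $V^c$ and using $W_V\lesssim1$ on $V$.
\end{proof}

\subsection{General orders}\label{ss:reg}

\begin{prop}\label{prop:reg}
Let $k,k'$ be arbitrary and $2\le\gamma<\infty$. If $\gamma_k(\F_n)\le\gamma$ for all $n$, then $\Theta\lesssim\log_2\gamma$.
\end{prop}

\begin{proof}
Fix $V=[a,b]$. Let $n_0$ be the least $n\ge1$ for which $V$ contains some $E_{n,i}$. If there is none, then $W_V=0$. By \eqref{eq:w}, the term $n=n_0$ in $W_V$ has integral $\lesssim|V|$, and so has $W_V$ over $\{\dist(\cdot,V)\le|V|\}$. It remains to consider $n>n_0$ on the sets
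\[
V_j=\{x\in[0,1]:2^{j-1}|V|<\dist(x,V)\le2^j|V|\},\qquad j\ge1.
\]
Let $x\in V_j$ not be a knot, and assume by symmetry that $x>b$. Let $d$ be the number of knots of $\F_{n-1}$ in $(b,x)$. As $n-1\ge n_0$, the interval $V$ contains some $E_{n-1,l}$. Take the largest such $l$. The right endpoint of $E_{n-1,l}$ is the last knot of $\F_{n-1}$ in $V$, so $E_{n-1,l+1},\dots,E_{n-1,l+d+1}$ cover $[b,x]$. Thus
\[
2^{j-1}|V|<x-b\le(\gamma+\dots+\gamma^{d+1})|V|\le2\gamma^{d+1}|V|,
\]
which gives $d\ge j/\log_2\gamma-3$. If $K'$ is the kernel of $P_{n-1}'$, then \eqref{eq:kernel} implies
\[
\sum_{i:E_{n,i}\subset V}|P_{n-1}'N_{n,i}(x)|\le\int_V|K'(x,y)|\dif y\lesssim2^{-j}q^{j/\log_2\gamma}.
\]
This bound does not depend on $n$. Since $|V_j|\le2^j|V|$ and $\sum_{j\ge1}q^{j/\log_2\gamma}\lesssim\log_2\gamma$, the proof is complete.
\end{proof}

\subsection{A lower estimate}\label{ss:low}
Put $\varphi_\varepsilon(x)=(1-x/\varepsilon)^{k-1}\one_{[0,\varepsilon]}(x)$. This function belongs to $\Sp_k(\F)$ whenever $\varepsilon$ is a knot of $\F$.

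\begin{lem}\label{lem:leak}
Let $k'\notin\{1,k\}$. There is an integer $m_0\ge1$, depending only on $k$ and $k'$, with the following property. If the first two atoms of $\F$ are $[0,\varepsilon]$ and $[\varepsilon,\delta]$ with $\delta\ge2^{m_0}\varepsilon$, then the orthogonal projection $P'$ onto $\Sp_{k'}(\F)$ satisfies
\[
\int_{\delta/2}^\delta|P'\varphi_\varepsilon|\gtrsim\varepsilon.
\]
\end{lem}

\begin{proof}
In this proof, $N_i$, $E_i$, $J_i$ and $b_{ij}$ refer to $\Sp_{k'}(\F)$. Since $k'\ge2$, we have $E_2=[0,\delta]$, and we may take $J_2=[\varepsilon,\delta]$. Let
\[
h=\varphi_\varepsilon-\frac{2k'-1}{k+k'-1}N_1.
\]
Then $|h|\le2\cdot\one_{[0,\varepsilon]}$, $\langle h,N_1\rangle=0$ and $\int h=\kappa\varepsilon$, where
\[
\kappa=\frac1k-\frac{2k'-1}{k'(k+k'-1)}=\frac{(k'-1)(k'-k)}{kk'(k+k'-1)}\ne0.
\]
The functions $P'\varphi_\varepsilon$ and $P'h$ differ by a multiple of $N_1$. So the coefficient of $N_2$ in $P'\varphi_\varepsilon$ is
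\[
c=\sum_{i\ge2}b_{i2}\langle h,N_i\rangle=b_{22}\kappa\varepsilon+\sum_{i\ge3}(b_{i2}-b_{22})\langle h,N_i\rangle.
\]
By \eqref{eq:diag} and \eqref{eq:kernel}, $b_{22}\ge1/\delta$ and $|b_{i2}|\lesssim1/\delta$ for all $i$. By \eqref{eq:near0}, $\sum_{i\ge3}N_i\le(k'-1)\varepsilon/\delta$ on $[0,\varepsilon]$. Hence, for some $C=C(k')$,
\[
|c|\,\delta\ge|\kappa|\varepsilon-C\varepsilon^2/\delta\ge|\kappa|\varepsilon/2,
\]
provided $m_0$ is large. Now apply \eqref{eq:stab} with $r=1$ and $G=[\delta/2,\delta]$.
\end{proof}

\section{Applications}
We now derive L\'epingle's inequality, the order of its best constant, and the duality theorem.

\subsection{L\'epingle's inequality for splines}

\begin{thm}\label{thm:lep}
Let $k,k'$ be positive integers.
\begin{enumerate}[(a)]
\item If $k'\in\{1,k\}$, then for every interval filtration, all $1\le p\le r\le\infty$ and all $f_n\in\Sp_k(\F_n)$,
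\[
\|(P_{n-1}'f_n)\|_{L_p(\ell_r)}\le C_k\|(f_n)\|_{L_p(\ell_r)},
\]
where $C_k$ depends only on $k$.
\item If $k'\notin\{1,k\}$, then there is an interval filtration with $\Lambda_{1,r}=\infty$ for all $1<r\le\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (a) follows from Theorem~\ref{thm:test} and Proposition~\ref{prop:key}.

For (b), start from an interval $\sigma$-algebra with first atom $[0,\rho]$. Insert the knot $\varepsilon=2^{-M}\rho$, and then the knots $\rho/2,\rho/4,\dots,2\varepsilon$ one at a time. We call the resulting $M$ $\sigma$-algebras a \emph{block of length $M$}. Their first atom is $[0,\varepsilon]$, and their second atoms are $[\varepsilon,2^j\varepsilon]$ for $j=M,\dots,1$.

Suppose that a filtration contains such a block with $M\ge2m_0$. Put $f_n=\varphi_\varepsilon$ at the $\nu=M-m_0+1\ge M/2$ positions $n$ where $\F_{n-1}$ is a term of the block with $j\ge m_0$. Put $f_n=0$ otherwise. The intervals $[2^{j-1}\varepsilon,2^j\varepsilon]$ do not overlap, and on each of them the $L_p$-norm dominates the $L_1$-norm. So Lemma~\ref{lem:leak} gives
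\[
\|(P_{n-1}'f_n)\|_{L_p(\ell_r)}\gtrsim\varepsilon\nu^{1/p},\qquad\text{while}\qquad\|(f_n)\|_{L_p(\ell_r)}\le\varepsilon^{1/p}\nu^{1/r}.
\]
For $p\le r$ it follows that
\begin{equation}\label{eq:block}
\Lambda_{p,r}\gtrsim\varepsilon^{1/p'}M^{1/p-1/r}.
\end{equation}
A filtration made of successive blocks of lengths $1,2,3,\dots$ therefore has $\Lambda_{1,r}=\infty$ for every $r>1$.
\end{proof}

\begin{thm}\label{thm:sharp}
For all positive integers $k,k'$, all $1\le p,r\le\infty$ and all $2\le\gamma\le\infty$, the two-sided estimate \eqref{eq:sharp} holds with constants depending only on $k$ and $k'$.
\end{thm}

\begin{proof}
For $p=r$ we have $1\le\Lambda_{p,p}\lesssim1$ by \eqref{eq:bounded}. The first line of \eqref{eq:sharp} is Theorem~\ref{thm:lep}(a). We prove the other two lines for $p\ne r$.

\textsc{Upper bounds.} We need Stein's inequality for splines \cite[Theorem~3.1]{P20} with explicit dependence on the exponents. Let $1<p<\infty$, and consider $(f_n)\mapsto(P_{n-1}'f_n)$ on arbitrary finite sequences of functions. By \eqref{eq:bounded}, its norm on $L_p(\ell_p)$ is $\lesssim1$. Its norm on $L_p(\ell_\infty)$ is $\lesssim p'$, because $\|\mathscr Mg\|_p\lesssim p'\|g\|_p$. By interpolation, its norm on $L_p(\ell_r)$ for $p\le r\le\infty$ is at most a constant times
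\[
(p')^{1-p/r}\le(p')^{1/p'}(p')^{1/p-1/r}\le2(p')^{1/p-1/r}.
\]
Theorem~\ref{thm:test} and Proposition~\ref{prop:reg} give $\Lambda_{p,r}(\gamma)\lesssim(\log_2\gamma)^{1/p-1/r}$ for $1\le p\le r$. These two estimates prove the upper bound in the second line.

For $r<p<\infty$, apply the interpolation estimate to the pair $(p',r')$ and use the self-adjointness of the projections. This gives the upper bound in the third line. For $p=\infty$ that bound is vacuous.

\textsc{Lower bound for $p<r$ and $k'\notin\{1,k\}$.} The case $p=1$, $\gamma=\infty$ is Theorem~\ref{thm:lep}(b). Otherwise, let $M$ be the integer part of $\min(\log_2\gamma,p')$. If $M<2m_0$, the bound $\Lambda_{p,r}\ge1$ suffices. If $M\ge2m_0$, take one block of length $M$ with $\rho=1$ and keep the filtration constant afterwards. All atoms have length at least $\varepsilon=2^{-M}$, so $\gamma_k(\F_n)\le2^M\le\gamma$. As $\varepsilon^{1/p'}\ge1/2$, the claim follows from \eqref{eq:block}.

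\textsc{Lower bound for $p>r$.} We adapt the usual dyadic example. Let $L>k$ be an integer and $\delta_n=2^{-Ln}$. Let $\F_n$ have the knots $0$ and $2^{-j}$, $0\le j\le Ln$. For consecutive supports $E_i,E_{i+1}$ we have
\[
t_{i+1}\ge2t_i,\qquad t_{i+k+1}\le2t_{i+k},\qquad t_{i+1}\le t_{i+k+1}/2.
\]
Hence $|E_{i+1}|\le2|E_i|$ and $|E_i|\le t_{i+k+1}\le2|E_{i+1}|$, that is, $\gamma_k(\F_n)\le2$.

For $1\le n\le\nu$, put $f_n=N(\cdot|\delta_n,2\delta_n,\dots,2^k\delta_n)\in\Sp_k(\F_n)$. These functions have disjoint supports, so $\|(f_n)\|_{L_p(\ell_r)}\le1$. Also $\int f_n\ge\delta_n$.

Let $K'$, $N_i$ and $b_{ij}$ now refer to $\Sp_{k'}(\F_{n-1})$, whose first atom is $[0,\delta_{n-1}]$. By \eqref{eq:diag} and \eqref{eq:kernel}, $b_{11}\ge1/\delta_{n-1}$ and $|b_{ij}|\lesssim1/\delta_{n-1}$ for $i,j\le k'$. For $x,y\le2^k\delta_n$ we have $1-N_1(x)N_1(y)\le2k'2^{k-L}$, and therefore
\[
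K'(x,y)=b_{11}+\sum_{\substack{i,j\le k'\\(i,j)\ne(1,1)}}(b_{ij}-b_{11})N_i(y)N_j(x)\ge\frac1{2\delta_{n-1}}
\]
if $L=L(k,k')$ is large enough. So $P_{n-1}'f_n\ge2^{-L-1}$ on $[0,\delta_\nu]$ for all $n\le\nu$, and
\[
\Lambda_{p,r}\gtrsim\nu^{1/r}2^{-L\nu/p}.
\]
Choose $\nu=\lceil p\rceil$ if $p<\infty$, and let $\nu\to\infty$ if $p=\infty$.
\end{proof}

\subsection{$H_1$-$\BMO$ duality for splines}
Let $(\F_n)$ be any interval filtration. Put $P_{-1}=0$ and $\Delta_n=P_n-P_{n-1}$ for $n\ge0$. These are mutually orthogonal projections. Let $X$ be the closure of $\bigcup_n\Sp_k(\F_n)$ in $L_1$. By \eqref{eq:bounded}, $P_nf\to f$ in $L_1$ for $f\in X$. As in \cite{P20}, the Hardy space $H_{1,k}$ consists of the $f\in X$ with
\[
\|f\|_{H_{1,k}}=\|(\Delta_nf)_{n\ge0}\|_{L_1(\ell_2)}<\infty.
\]
We define $\BMO_k$ by a Carleson condition. It consists of the $h\in X$ with
\[
\|h\|_{\BMO_k}=\sup_V\bigg(\frac1{|V|}\sum_{(n,i):E_{n,i}\subset V}\frac{\langle\Delta_nh,N_{n,i}\rangle^2}{|E_{n,i}|}\bigg)^{1/2}<\infty.
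\]
This differs from the definition in \cite{P20}. Remark~\ref{rem:end} shows that a change is needed to obtain constants independent of the filtration.

\begin{thm}\label{thm:dual}
For every interval filtration, the formula
\[
u(h)(f)=\lim_n\langle P_nf,P_nh\rangle
\]
defines a linear bijection $u:\BMO_k\to H_{1,k}^*$. It satisfies $\|u(h)\|\simeq\|h\|_{\BMO_k}$ with constants depending only on $k$.
\end{thm}

\begin{proof}
Let $h\in\BMO_k$ and $f\in H_{1,k}$. Apply Proposition~\ref{prop:dec} with $r=2$ to $(\Delta_nf)_{n\le\nu}$. The Cauchy--Schwarz inequality on each $\Gamma_\alpha$ gives
\begin{align*}
\sum_{n\le\nu}|\langle\Delta_nf,\Delta_nh\rangle|
&\le\sum_\alpha\sum_{(n,i)\in\Gamma_\alpha}|a_{n,i}|\,|\langle\Delta_nh,N_{n,i}\rangle|\\
&\le\sum_\alpha\lambda_\alpha|V_\alpha|\,\|h\|_{\BMO_k}\lesssim\|f\|_{H_{1,k}}\|h\|_{\BMO_k}.
\end{align*}
Since $\langle P_\nu f,P_\nu h\rangle=\sum_{n\le\nu}\langle\Delta_nf,\Delta_nh\rangle$, the limit exists and $\|u(h)\|\lesssim\|h\|_{\BMO_k}$. If $u(h)=0$, then $\|P_nh\|_2^2=u(h)(P_nh)=0$ for all $n$, and so $h=0$.

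Conversely, let $\Phi\in H_{1,k}^*$. Let $h_n\in\Sp_k(\F_n)$ represent $\Phi$ on $\Sp_k(\F_n)$ with respect to the $L_2$ inner product. Then $P_nh_{n+1}=h_n$, and
\[
\|h_n\|_2^2=\Phi(h_n)\le\|\Phi\|\,\|h_n\|_{H_{1,k}}\le\|\Phi\|\,\|h_n\|_2.
\]
So $(h_n)$ is bounded in $L_2$ and has orthogonal increments. It converges in $L_2$ to some $h\in X$ with $P_nh=h_n$. For $f\in H_{1,k}$, dominated convergence shows that $P_nf\to f$ in $H_{1,k}$. Thus $\Phi(f)=\lim_n\langle P_nf,P_nh\rangle$.

It remains to prove $\|h\|_{\BMO_k}\lesssim\|\Phi\|$. Fix $V$ and $\nu$, and put
\[
f_n=\sum_{i:E_{n,i}\subset V}\frac{\langle\Delta_nh,N_{n,i}\rangle}{|E_{n,i}|}N_{n,i},\qquad
\Sigma=\sum_{n\le\nu}\ \sum_{i:E_{n,i}\subset V}\frac{\langle\Delta_nh,N_{n,i}\rangle^2}{|E_{n,i}|}.
\]
The functions $f_n$ vanish outside $V$. By Jensen's inequality, $(\sum a_iN_{n,i})^2\le\sum a_i^2N_{n,i}$, so $\sum_{n\le\nu}\|f_n\|_2^2\le\Sigma$. The spline $f=\sum_{n\le\nu}\Delta_nf_n$ satisfies $\Phi(f)=\sum_{n\le\nu}\langle f_n,\Delta_nh\rangle=\Sigma$. Moreover, $\Delta_nf=f_n-P_{n-1}f_n$ for $n\le\nu$, and $\Delta_nf=0$ for $n>\nu$. By Theorem~\ref{thm:lep}(a),
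\[
\Sigma\le\|\Phi\|\,\|f\|_{H_{1,k}}\lesssim\|\Phi\|\,\|(f_n)_{n\le\nu}\|_{L_1(\ell_2)}\le\|\Phi\|\,|V|^{1/2}\Sigma^{1/2}.
\]
Hence $\Sigma\lesssim\|\Phi\|^2|V|$, uniformly in $V$ and $\nu$.
\end{proof}

\begin{rem}\label{rem:end}
We end with some complements.
\begin{enumerate}
\item For $k=1$, passing to the maximal atoms contained in $V$ shows that $\|h\|_{\BMO_1}$ is the martingale norm
\[
\sup_n\Big\|\mathbb E\Big[\sum_{l\ge n}(\Delta_lh)^2\,\Big|\,\F_n\Big]\Big\|_\infty^{1/2}.
\]
If $\sup_n\gamma_k(\F_n)<\infty$, our norm is equivalent to the quasinorm of \cite{P20}, since both are equivalent to $\|u(h)\|$.

\item The square of the quasinorm of \cite{P20} is, by its definition, at least
\begin{equation}\label{eq:old}
\sup_{n,i}\frac1{|E_{n,i}|}\int_{E_{n,i}}\sum_{l\ge n}(\Delta_lh)^2.
\end{equation}
For $k\ge2$, this quantity is not bounded by $C_k\|u(h)\|^2$. To see this, take $m_0$ from Lemma~\ref{lem:leak} for the pair of orders $(1,k)$. Let $\delta_n=2^{-Ln}$ and $\varepsilon=2^{-m_0}\delta_\nu$. For $0\le n\le\nu$, let $\F_n$ have the knots $0,\varepsilon,\delta_n,\dots,\delta_0$, and keep the filtration constant afterwards.

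Put $g=\one_{[0,\varepsilon]}$ and $D_n=[\delta_n/2,\delta_n]$ for $1\le n\le\nu$. The lemma gives $\int_{D_n}|P_ng|\gtrsim\varepsilon$, and \eqref{eq:kernel} gives $\int_{D_n}|P_{n-1}g|\lesssim2^{-L}\varepsilon$. So $\int_{D_n}|\Delta_ng|\gtrsim\varepsilon$ if $L=L(k)$ is large. Let
\[
h=\sum_{n=1}^\nu\Delta_n\big(\one_{D_n}\sgn\Delta_ng\big).
\]
As the $D_n$ do not overlap, $\|u(h)\|\le1$. On the other hand, $\int_0^\varepsilon\Delta_nh=\int_{D_n}|\Delta_ng|\gtrsim\varepsilon$ for $1\le n\le\nu$. Since $E_{0,1}=[0,\varepsilon]$, the quantity \eqref{eq:old} is $\gtrsim\nu$.

\item Theorem~\ref{thm:lep}(a) extends to tensor product splines on $[0,1]^d$, with an arbitrary order and interval filtration in each variable. Indeed, the projection onto the $(n-1)$st tensor product space is a composition of $d$ univariate projections. Each of them preserves the property of being a spline in the other variables. So the theorem can be applied in one variable at a time, using Fubini's theorem.

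\item For $k'\notin\{1,k\}$, one given filtration and one finite $r>1$, we have shown only that $\Theta<\infty$ is sufficient for $\Lambda_{1,r}<\infty$. We have not tracked how the constants depend on $k$ and $k'$.
\end{enumerate}
\end{rem}

\end{document}
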